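\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Eventual linearity of the $k$-wise Davenport constants]
{A Short Effective Proof of the Eventual Linearity of the $k$-wise
Davenport Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $k$-wise Davenport constant $\mathsf{D}_k(G)$ of a finite abelian group
$G$ is the least length that forces a sequence over $G$ to contain $k$
disjoint non-empty zero-sum subsequences. Freeze and Schmid proved that
$\mathsf{D}_k(G)-k\exp(G)$ is eventually constant, and that it is so for
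$k\ge(2|G|)^{4|G|+2}$. A short and self-contained proof of this theorem is
given, based on the pigeonhole principle and one exchange argument. The proof
also lowers the threshold to $|G|^2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{int}

This paper is concerned with the $k$-wise Davenport constants of a finite
abelian group $G$ for large $k$. Here $\mathsf{D}_k(G)$ is the least $\ell$
such that among any $\ell$ elements of $G$, repetitions being allowed, one can
find $k$ disjoint non-empty subsequences with sum zero (see Section \ref{prel}
for the terminology). The case $k=1$ is the classical Davenport constant
$\mathsf{D}(G)$.

These constants go back to F.~Halter-Koch \cite{halterkoch}, who needed them
for counting problems in factorization theory (also see
\cite[Section 6.1]{book}). Ch.~Delorme, O.~Ordaz, and D.~Quiroz \cite{delorme}
used them in the inductive method and showed that $\mathsf{D}_k(G)-k\exp(G)$
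is bounded. M.~Freeze and W.~A.~Schmid
\cite[Lemma 5.1 and Theorem 6.6]{freezeschmid} proved that there is an integer
$\mathsf{D}_0(G)\ge 0$ such that
\begin{equation}
\label{int_eq}
\mathsf{D}_k(G)=\mathsf{D}_0(G)+k\exp(G)
\end{equation}
for all large $k$, and that the least positive index $k_{\mathsf{D}}(G)$ from
which on \eqref{int_eq} holds is at most $(2|G|)^{4|G|+2}$. K.~Cziszter and
M.~Domokos \cite{cziszterdomokos} extended \eqref{int_eq}, without an explicit
threshold, to generalized Noether numbers. For recent results on particular
groups we refer to Q.~Zhong \cite{zhong} and S.~C.~Yiu \cite{yiu}.

The difficulty of the theorem lies in the threshold. That some threshold
exists is shown in \cite{freezeschmid} in a few lines: the integers
$\mathsf{D}_k(G)-k\exp(G)$ are non-negative and eventually non-increasing.
Yet, this does not tell when the last decrease occurs. To locate it, Freeze
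and Schmid analyze the longest factorizations of extremal zero-sum sequences
and reduce the problem to the successive distance of the monoid of zero-sum
sequences. They bound this invariant by combining work of A.~Foroutan
\cite{foroutan} with a theorem of P.~Diaconis, R.~L.~Graham, and B.~Sturmfels
\cite{diaconis} on primitive partition identities and with an estimate for
determinants. We know of no other proof that gives an explicit threshold for
all $G$.

Our purpose is to prove the full statement, that is, \eqref{int_eq} together
with the threshold, by one direct argument that uses none of these tools and
no other result from the literature. It yields $k_{\mathsf{D}}(G)\le |G|^2$
(see Theorem \ref{as_thm}).

Three ingredients are taken from earlier work. Removing short zero-sum
subsequences is the standard way to bound $\mathsf{D}_k(G)$
(cf.~\cite{halterkoch,delorme}). The plan of appending $\exp(G)$ copies of a
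frequent element $g$ is that of \cite[Proposition 6.2]{freezeschmid}; such
constant blocks also play a role in the work of G.~Bhowmik, I.~Halupczok, and
J.-Ch.~Schlage-Puchta \cite{bhowmik}. And the exchange in Lemma \ref{as_lem}
is an analogue, for $g^{\exp(G)}$, of the one made for $(-g)g$ in
\cite[Lemma 6.1]{freezeschmid}. The new point is that we do not try to prolong
the extremal sequence itself. We first shorten it until $g$ accounts for at
least half of its terms, and then this simple exchange suffices.

Section \ref{prel} fixes the notation, and Section \ref{as} contains the
proof. In Section \ref{rem}, on which the proof does not depend, we compare
our bound with those of \cite{freezeschmid} and discuss its quality.

\section{Preliminaries}
\label{prel}

We follow the notation of \cite{book,freezeschmid}. The positive and the
non-negative integers are denoted by $\mathbb{N}$ and $\mathbb{N}_0$.
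Throughout, $G$ is an additively written finite abelian group and $n=\exp(G)$
is its exponent. Thus $ng=0$ for each $g\in G$, and some element of $G$ has
order $n$.

\subsection{Sequences}

A \emph{sequence} over $G$ is a finite multi-set of elements of $G$, written
as a formal product $S=\prod_{g\in G}g^{\mathsf{v}_g(S)}$. We call
$\mathsf{v}_g(S)\in\mathbb{N}_0$ the \emph{multiplicity} of $g$ and
$|S|=\sum_{g\in G}\mathsf{v}_g(S)$ the \emph{length} of $S$. If
$\mathsf{v}_g(T)\le\mathsf{v}_g(S)$ for each $g\in G$, then $T$ is a
\emph{subsequence} of $S$; in this case we write $T\mid S$, and $T^{-1}S$
stands for the sequence of the remaining terms. A \emph{zero-sum sequence} is
one whose terms add up to $0$. It is \emph{short} if it is non-empty and of
length at most $n$.

\subsection{The invariants}

\begin{definition}
Let $k\in\mathbb{N}$.
\begin{enumerate}
\item A sequence over $G$ is called \emph{$k$-free} if no product of $k$
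non-empty zero-sum sequences divides it. Thus, $\mathsf{D}_k(G)-1$ is the
maximal length of a $k$-free sequence over $G$.
\item Let $\eta(G)$ be the least $\ell\in\mathbb{N}$ such that all sequences
over $G$ with at least $\ell$ terms have a short zero-sum subsequence.
\end{enumerate}
\end{definition}

A sequence with more than $(n-1)|G|$ terms is divisible by $g^n$ for some
$g\in G$. Hence
\begin{equation}
\label{prel_eq_eta}
\eta(G)\le n|G|,
\end{equation}
and $\mathsf{D}_k(G)\le k\eta(G)$ is finite. If $g$ has order $n$, then
$g^{kn-1}$ is $k$-free. Hence
\begin{equation}
\label{prel_eq_lb}
\mathsf{D}_k(G)\ge kn.
\end{equation}

\section{The asymptotic result and an upper bound for $k_{\mathsf{D}}(G)$}
\label{as}

The theorem follows from a single recursive lower bound. Note that in it
$\ell$ may be larger or smaller than $k$.

\begin{proposition}
\label{as_prop}
Let $|G|\ge 2$ and let $k,\ell\ge |G|\eta(G)/n$ be integers. Then
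\[
\mathsf{D}_{\ell}(G)\ge \mathsf{D}_k(G)+(\ell-k)n.
\]
\end{proposition}

We first isolate the exchange argument.

\begin{lemma}
\label{as_lem}
Let $j\in\mathbb{N}$, let $g\in G$, and let $T$ be a $j$-free sequence over
$G$ with $\mathsf{v}_g(T)\ge jn/2$. Then $Tg^{mn}$ is $(j+m)$-free for each
$m\in\mathbb{N}_0$.
\end{lemma}

\begin{proof}
Since $\mathsf{v}_g(Tg^n)\ge (j+1)n/2$, it suffices by induction to treat
$m=1$. Assume that $A_0A_1\dots A_j\mid Tg^n$ with non-empty zero-sum
sequences $A_i$, numbered so that
$\mathsf{v}_g(A_0)\ge\mathsf{v}_g(A_1)\ge\dots\ge\mathsf{v}_g(A_j)$.
The product $A_1\dots A_j$ divides $Tg^n$, but it does not divide the $j$-free
sequence $T$. Thus
\[
\mathsf{v}_g(A_1\dots A_j)>\mathsf{v}_g(T)\ge jn/2,
\]
and so $\mathsf{v}_g(A_0)\ge\mathsf{v}_g(A_1)>n/2$. Therefore $A_0A_1=g^nB$
with a non-empty sequence $B$, which has sum zero because $ng=0$. Now
$BA_2\dots A_j$ is a product of $j$ non-empty zero-sum sequences that divides
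$T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{as_prop}]
We write $\eta=\eta(G)$. Let $S$ be a $k$-free sequence of length
$\mathsf{D}_k(G)-1$. By \eqref{prel_eq_lb} we have
$|S|\ge |G|\eta-1>|G|(\eta-1)$, so $g^{\eta}\mid S$ for some $g\in G$.
We set these $\eta$ terms aside, and from the other terms we remove short
zero-sum sequences $U_1,\dots,U_t$, where $t\ge0$, until fewer than $\eta$ of
them are left. This gives
\[
S=TU_1\dots U_t\quad\text{with}\quad
\mathsf{v}_g(T)\ge\eta\quad\text{and}\quad |T|\le 2\eta-1.
\]
Let $j=k-t$. As $S$ is $k$-free, we have $j\ge 1$ and $T$ is $j$-free. Using
$|U_i|\le n$ and then \eqref{prel_eq_lb}, we get
\[
2\eta\ge |T|+1\ge \mathsf{D}_k(G)-tn\ge jn.
\]
Thus $\mathsf{v}_g(T)\ge jn/2$ and $j\le 2\eta/n\le\ell$. By Lemma
\ref{as_lem} the sequence $Tg^{(\ell-j)n}$ is $\ell$-free, whence
\[
\mathsf{D}_{\ell}(G)\ge |T|+1+(\ell-j)n
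\ge \mathsf{D}_k(G)+(\ell-j-t)n
=\mathsf{D}_k(G)+(\ell-k)n. \qedhere
\]
\end{proof}

\begin{theorem}
\label{as_thm}
Let $G$ be a finite abelian group. There exists some
$\mathsf{D}_0(G)\in\mathbb{N}_0$ such that
\[
\mathsf{D}_k(G)=\mathsf{D}_0(G)+k\exp(G)
\quad\text{for each}\quad k\ge\frac{|G|\,\eta(G)}{\exp(G)}.
\]
In particular, $k_{\mathsf{D}}(G)\le |G|^2$.
\end{theorem}

\begin{proof}
If $|G|=1$, then $\mathsf{D}_k(G)=k$ for each $k$. Otherwise, we apply
Proposition \ref{as_prop} to $(k,\ell)$ and to $(\ell,k)$, and see that
$\mathsf{D}_k(G)-kn$ takes the same value for all $k\ge|G|\eta(G)/n$. This
value is non-negative by \eqref{prel_eq_lb}. Finally, $|G|\eta(G)/n\le|G|^2$
by \eqref{prel_eq_eta}.
\end{proof}

\section{Remarks on the bound}
\label{rem}

Evidently $|G|^2\le(2|G|)^{4|G|+2}$. In \cite[Theorem 6.6]{freezeschmid} the
latter bound is derived from a finer one that involves the successive
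distance. We check that Theorem \ref{as_thm} covers this bound, too.

\begin{remark}
For $|G|\le2$ one has $\mathsf{D}_k(G)=k|G|$ and $k_{\mathsf{D}}(G)=1$, so let
$|G|\ge3$. The bound in question is
\begin{equation}
\label{rem_eq}
k_{\mathsf{D}}(G)\le\delta(G)\,n\,|\mathcal{A}(G)|+\eta(G)-\mathsf{D}(G^-),
\end{equation}
where $G\cong G^-\oplus C_n$ with $C_n$ cyclic of order $n$, and
$\mathcal{A}(G)$ is the set of minimal zero-sum sequences. The distance of two
factorizations of a sequence into elements of $\mathcal{A}(G)$ is the larger
of the numbers of factors that are left after canceling the common ones. The
successive distance $\delta(G)$ is the least distance within which one can
always pass from a factorization to one whose number of factors is the next
larger, or the next smaller, that occurs for that sequence.

Some sequence has factorizations with different numbers of factors: take
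$g^d(-g)^d$ if there is an element $g$ of order $d\ge3$, and otherwise
$e^2f^2(e+f)^2$ with distinct non-zero $e,f$. After canceling, two such
factorizations retain at least two factors each, and thus one of them retains
at least three. Hence $\delta(G)\ge3$.

There are $|G|^2$ ordered triples in $G$ with sum zero. To $(0,0,0)$ we assign
the sequence $0$, and to any other of these triples the sequence of its
non-zero entries. We obtain elements of $\mathcal{A}(G)$, each at most six
times, so $|\mathcal{A}(G)|\ge|G|^2/6$. Since $n\ge2$ and
$\eta(G)\ge\mathsf{D}(G)\ge\mathsf{D}(G^-)$, the right-hand side of
\eqref{rem_eq} is at least $|G|^2$. Thus Theorem \ref{as_thm} implies
\eqref{rem_eq}.
\end{remark}

So far only the trivial estimate \eqref{prel_eq_eta} was used for $\eta(G)$.
Known estimates give more, while elementary $2$-groups show that no general
bound can be of smaller order than $|G|$.

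\begin{remark}
Since $n$ divides $|G|$, Theorem \ref{as_thm} gives
$k_{\mathsf{D}}(G)\le|G|\eta(G)/n$.
\begin{enumerate}
\item It is known that $\eta(G)\le|G|$ (see \cite{gaoyang}). Thus
$k_{\mathsf{D}}(G)\le|G|^2/n$.
\item N.~Alon and M.~Dubiner \cite{alondubiner} proved that for each $r$ there
is a constant $c_r$ such that, for all $n$, any sequence over $C_n^r$ with at
least $c_rn$ terms has a zero-sum subsequence of length $n$. If $G$ has rank
at most $r$, then it embeds in $C_n^r$, and we get
$k_{\mathsf{D}}(G)\le \lceil c_r\rceil\,|G|$.
\item Let $G=C_2^r$ with $r\ge2$. By
\cite[Theorem 7.14 and Lemma 7.4]{freezeschmid} we have
$\mathsf{D}_0(G)\ge(|G|-1)/3$, and a sequence with at least $1+\sqrt{2|G|}$
terms has a non-empty zero-sum subsequence of length at most $4$. The latter
yields $\mathsf{D}_k(G)\le4k-2+\sqrt{2|G|}$ for each $k$. Comparing with
\eqref{int_eq} at $k=k_{\mathsf{D}}(G)$, we get
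\[
k_{\mathsf{D}}(G)\ge|G|/6-\sqrt{|G|/2}.
\]
For these groups the special bound $k_{\mathsf{D}}(G)\le(|G|-1)/3$ of
\cite[Proposition 7.5]{freezeschmid} is better than our general one.
\end{enumerate}
\end{remark}

We do not know whether $k_{\mathsf{D}}(G)/|G|$ is bounded by an absolute
constant.

\begin{thebibliography}{99}

\bibitem{alondubiner}
N.~Alon and M.~Dubiner,
\emph{A lattice point problem and additive number theory},
Combinatorica \textbf{15} (1995), 301--309.

\bibitem{bhowmik}
G.~Bhowmik, I.~Halupczok, and J.-Ch.~Schlage-Puchta,
\emph{Inductive methods and zero-sum free sequences},
Integers \textbf{9} (2009); arXiv:0711.1262.

\bibitem{cziszterdomokos}
K.~Cziszter and M.~Domokos,
\emph{On the generalized Davenport constant and the Noether number},
Cent. Eur. J. Math. \textbf{11} (2013), 1605--1615; arXiv:1205.3416.

\bibitem{delorme}
Ch.~Delorme, O.~Ordaz, and D.~Quiroz,
\emph{Some remarks on Davenport constant},
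Discrete Math. \textbf{237} (2001), 119--128.

\bibitem{diaconis}
P.~Diaconis, R.~L.~Graham, and B.~Sturmfels,
\emph{Primitive partition identities},
in: Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2,
J\'anos Bolyai Math. Soc., Budapest, 1996, 173--192.

\bibitem{foroutan}
A.~Foroutan,
\emph{Monotone chains of factorizations},
in: Focus on Commutative Rings Research, Nova Sci. Publ., New York, 2006,
107--130.

\bibitem{freezeschmid}
M.~Freeze and W.~A.~Schmid,
\emph{Remarks on a generalization of the Davenport constant},
Discrete Math. \textbf{310} (2010), 3373--3389; arXiv:0905.4248.

\bibitem{gaoyang}
W.~Gao and Y.~Yang,
\emph{Note on a combinatorial constant},
J. Math. Res. Exposition \textbf{17} (1997), 139--140.

\bibitem{book}
A.~Geroldinger and F.~Halter-Koch,
\emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic
Theory}, Chapman \& Hall/CRC, Boca Raton, 2006.

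\bibitem{halterkoch}
F.~Halter-Koch,
\emph{A generalization of Davenport's constant and its arithmetical
applications}, Colloq. Math. \textbf{63} (1992), 203--210.

\bibitem{yiu}
S.~C.~Yiu,
\emph{Generalized Davenport constants of $C_3^3$, $C_{p^a}^3$ and related
groups of rank three}, preprint, 2026; arXiv:2612.32250.

\bibitem{zhong}
Q.~Zhong,
\emph{On the inverse problem of the $k$-th Davenport constants for groups of
rank $2$}, 2025; arXiv:2503.21231.

\end{thebibliography}

\end{document}
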